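# Optimal Forecasts of Equilibrium Molecular Dynamics Energetics from Noise-Driven Recurrent Networks

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Recurrent neural networks trained on molecular dynamics energies have been found to forecast the mean but lose the thermal fluctuations. An ensemble of such networks recovered only about half of the spread. Here we determine how well any forecaster can do, and construct one that attains the limit. We model $p$ energies as a stationary Gaussian series with arbitrarily many damped modes and no bound on the relaxation times. Given $n$ observations, the minimax Kullback–Leibler error for the joint law of the next $H$ observations is

$$(1+o(1))\,\frac{p(p+1)}{48\pi\alpha}\left[\log^3(n+H)-\log^3 n\right],$$

uniformly in $H\ge1$. The angle $\alpha$ measures the damping of the slow modes and equals $\pi/2$ when they are overdamped. Ensembles of noise-driven linear recurrent networks with $O(\log^2 n)$ hidden units approach this optimum. We also prove that the series can be continued indistinguishably from its true continuation, uniformly over the model, if and only if $H=o(n/\log^2 n)$. All results are analytical.

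## 1. Introduction

Machine learning offers a way to extend a molecular dynamics (MD) time series without integrating the equations of motion. Recurrent neural networks (RNNs) have been used as probabilistic models of molecular kinetics [1] and as noise-driven trajectory generators [2]. Linear hidden variables fitted by likelihood serve a similar purpose in generalized Langevin models [3]. A recent comparison of four architectures found that synthetic MD series are useful, but reach a quality floor set by the training data [4]. These studies assess their generators numerically.

Polymers are a demanding case because their relaxation times are comparable to the length of a simulation. Andrews, Gkountouna and Blaisten-Barojas [5] trained three RNN architectures on 5 ns of two energies of a solvated polymer-lipid aggregate, and forecast a further 1 ns. One energy lost much of its correlation within picoseconds, and the other in about a nanosecond. Single forecasts became almost constant. An ensemble of 70 networks gave about half of the expected spread, with the wrong distribution. It remained open whether a better forecaster could remove this defect, and over what horizon.

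The closest theory concerns linear dynamical systems. Spectral filtering represents arbitrarily many real modes by a polylogarithmic number of filters [6]. It yields polylogarithmic regret against Kalman filters with real eigenvalues [7]. For noiseless input-driven systems with a bounded number of exceptional modes, a cumulative squared error $O(\log^3 n)$ is known [8]. These bounds concern point predictions, and they come without sharp constants or lower bounds matching the power of the logarithm. Mixture representations of reversible autocovariances have also been used for estimation under a spectral gap [9].

In this article we obtain the exact leading term of the optimal error for the whole forecast path, at every horizon and with no spectral gap. Several coupled energies and infinitely many oscillating modes are allowed. To our knowledge, the constant, the matching lower bound and the threshold $n/\log^2 n$ are new, even for one energy with overdamped modes. Three of our tools are classical: approximate diagonalization of stationary covariances [10], Fourier analysis of relaxation spectra in logarithmic variables [11], and conversion of cumulative bounds into prediction bounds [12,13].

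## 2. Models and Methods

### 2.1 Description of the Energy Series

Let $X_t\in\mathbb R^p$ be the energies at step $t$. Fix $Q\ge0$, $\gamma_0>0$ and $K>1$. A *mode* is a point of

$$S=\{s=\gamma+i\Omega:\ \gamma>0,\ 0\le\Omega\le\pi,\ \text{and }\Omega\le Q\gamma\text{ if }\gamma<\gamma_0\}.$$

Thus fast vibrations may have any frequency, while slow modes have a bounded ratio of frequency to damping. Put $\vartheta=\arctan Q$ and $\alpha=\pi/2-\vartheta$.

A process is *admissible* if it is stationary and Gaussian, with any mean, and

$$\operatorname{Cov}(X_t,X_0)=\int_S e^{-\gamma|t|}\cos(\Omega t)\,M(ds),\qquad K^{-1}I\le\operatorname{Cov}(X_2-X_1)\le KI.\tag{1}$$

Here $M$ is any finite measure with values in the real symmetric positive semidefinite matrices. Matrix inequalities refer to the semidefinite order. The second condition fixes the units and does not bound the variance of $X_t$. By the spectral theorem, the representation in Eq. 1 with $Q=0$ covers the covariances of all square-integrable observables of ergodic reversible continuous-time Markov dynamics.

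Write $X=(X_1,\dots,X_n)$ and $Y=(X_{n+1},\dots,X_{n+H})$. A *forecaster* is any conditional distribution $q(\cdot|X)$ for $Y$. We measure its error by Kullback–Leibler divergence and by total variation:

$$R(n,H)=\inf_q\sup_P\mathbb E\,\mathrm{KL}\big(P(\cdot|X)\,\|\,q(\cdot|X)\big),\qquad D(n,H)=\inf_q\sup_P\mathbb E\,\mathrm{TV}\big(P(\cdot|X),q(\cdot|X)\big).$$

The suprema run over admissible processes. Throughout,

$$L=\log n,\qquad \Lambda=\frac{p(p+1)}{48\pi\alpha},\qquad d_n=6\Lambda L^2 .$$

We write $h$ for differential entropy and $\mathrm{MI}$ for mutual information. Constants $c,C$ and those in $O(\cdot)$ may depend on $p,Q,\gamma_0,K$, and on auxiliary parameters $b,k,\eta$ that stay fixed as $n\to\infty$. The sign $\asymp$ means equality up to such constants.

### 2.2 Spectral Approach

The spectral density is $f=\int g_s\,M(ds)$, where

$$g_s(\omega)=\operatorname{Re}\frac{\sinh s}{\cosh s-\cos\omega}=\frac14\sum_\pm\frac{\sinh\gamma}{\sinh^2\frac\gamma2+\sin^2\frac{\omega\pm\Omega}2}=\operatorname{Re}\sum_{l\in\mathbb Z}\frac{2s}{s^2+(\omega+2\pi l)^2}.\tag{2}$$

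Let $a=\min(\gamma,1)$. Since $\Omega\le Ca$ on $S$, both denominators in the middle expression are $\asymp e^\gamma(a^2+\omega^2)$. Hence, for $0<\omega\le\pi$,

$$g_s(\omega)\asymp\frac a{a^2+\omega^2},\qquad |g_s'(\omega)|\le\frac C\omega g_s(\omega).\tag{3}$$

In particular $\pm f'\le Cf/\omega$. Also $f(1)\asymp\int a\,M(ds)\asymp I$, because $1-e^{-\gamma}\cos\Omega\asymp a$. The entropy rate is [14]

$$h_f=\frac p2\log(2\pi e)+\frac1{2\pi}\int_0^\pi\log\det f\,d\omega.$$

For a block of $m\ge2$ points, put $\omega_j=\pi j/m$ and $c_j(t)=\cos(\omega_j(t-\frac12))$. The *cosine coefficients* of the block are $\sqrt{2/m}\sum_{t=1}^m c_j(t)X_t$ for $1\le j<m$. They are an invertible linear function of its $m-1$ increments, so the mean drops out. Let $\Sigma_m(f)$ be their covariance. Let $W_m(f)$ be the block diagonal matrix with blocks $f(\omega_j)$.

**Lemma 1.** *We have $\Sigma_m=W_m^{1/2}(I+E)W_m^{1/2}$ with $\|E\|_{op}\le C$ and $\|E\|_F^2\le C\log m$. The entropy of $m-1$ consecutive increments is at most $(m-1)h_f+C\log m$.*

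*Proof.* Put $z=e^{-s}$ and

$$r_j=\sum_{t\ge1}z^{t-1/2}c_j(t)=\frac{\sinh(s/2)\cos(\omega_j/2)}{\cosh s-\cos\omega_j}.$$

The sum of $z^{|t-t'|}c_l(t')$ over all integers $t'$ is $c_l(t)\sinh s/(\cosh s-\cos\omega_l)$. For $1\le t\le m$, the terms with $t'\le0$ contribute $z^{t-1/2}r_l$, and those with $t'>m$ contribute $(-1)^lz^{m+1/2-t}r_l$. Subtracting them and summing against $c_j(t)$ gives

$$\frac2m\sum_{t,t'=1}^mc_j(t)z^{|t-t'|}c_l(t')=\frac{\delta_{jl}\sinh s}{\cosh s-\cos\omega_j}-\frac2m\big(1+(-1)^{j+l}\big)\big(1-(-1)^jz^m\big)r_jr_l .$$

As in Eq. 3, $|r_j|\le Ca/(a^2+\omega_j^2)$. The last term therefore has modulus at most $C\sqrt{g_s(\omega_j)g_s(\omega_l)}/\max(j,l)$. Take real parts and integrate against $M$. By Cauchy–Schwarz, the blocks of $E$ satisfy $\|E_{jl}\|_{op}\le C/\max(j,l)$. Summation gives the Frobenius bound, and Hilbert's inequality gives the operator bound.

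By subadditivity, the entropy of the coefficients is at most $\frac12\sum_j\log\det[2\pi e(1+C/j)f(\omega_j)]$. Since $|(\log\det f)'|\le C/\omega$, the value at $\omega_j$ differs by at most $C/j$ from the average over $[\omega_{j-1},\omega_j]$. Likewise, the omitted value at $\omega_m=\pi$ is within $C$ of the average over $[0,\pi]$. The sum is thus at most $(m-1)h_f+C\log m$. Passing to increments adds $p\sum_j\log(2\sin\frac{\omega_j}2)=\frac p2\log m$. ∎

We draw two consequences. First, let $V$ be the increments of $X_n,\dots,X_{n+H}$, where $H\le n$. Since $h(V|X)=h(Y|X)\ge Hh_f$, Lemma 1 gives $\mathrm{MI}(X;V)\le CL$. Gaussian mutual information is at least half the sum of the squared canonical correlations. Every linear function $Z'$ of $V$ with covariance at most $2I$ therefore satisfies

$$\mathbb E|\nu|^2\le CL,\qquad\text{where }\nu=\mathbb E[Z'|X].\tag{4}$$

Second, define

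$$R^*(n,H)=\inf_q\sup_P\big\{\mathbb E[-\log q(Y|X)]-Hh_f\big\}.$$

For $t\ge n$, the entropy of $X_{t+1}$ given $X_1,\dots,X_t$ is at most that of one increment given the preceding $n-1$ increments. The latter is at most $1/n$ times the entropy of $n$ increments. Hence

$$R(n,H)\le R^*(n,H)\le R(n,H)+CHL/n.\tag{5}$$

By stationarity, $R^*$ is nonincreasing in $n$. Concatenating forecasters gives

$$R^*(n,H+H')\le R^*(n,H)+R^*(n+H,H').\tag{6}$$

Now fix an admissible reference density $f_0$, with matrices $W_0,E_0$ from Lemma 1. The map $\Phi_m=(I+E_0)^{-1/2}W_0^{-1/2}$ whitens the cosine coefficients under $f_0$. For a perturbation $\Delta$ of the spectral density, define

$$A_m(\Delta)=\Phi_m\Sigma_m(\Delta)\Phi_m^T,\qquad B_m(\Delta)=W_0^{-1/2}W_m(\Delta)W_0^{-1/2},\qquad\|\Delta\|_0^2=\frac1\pi\int_{n^{-2}}^\pi\operatorname{tr}\big[(f_0^{-1}\Delta)^2\big]d\omega .$$

Write $f\preceq\lambda f_0$ if $f\le\lambda f_0$ on $[n^{-2},\pi]$ and $\Sigma_m(f)\le\lambda\Sigma_m(f_0)$ for all $m\le n^2$. The inequality $f\le\lambda f_0$ at all frequencies implies both conditions.

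**Lemma 2.** *Let $f_1,f_2\preceq2f_0$ be admissible, let $\Delta=f_1-f_2$, and let $2\le m\le n^2$. Then*

$$\|A_m(\Delta)-B_m(\Delta)\|_F\le C\sqrt L,\qquad\|A_m(\Delta)\|_F=\sqrt m\,\|\Delta\|_0+O(\sqrt L).$$

*Proof.* Lemma 1, applied to $f_1$ and $f_2$, shows that $(I+E_0)^{1/2}A_m(I+E_0)^{1/2}$ is within $C\sqrt L$ of $B_m$ in Frobenius norm. It is also within $C\sqrt L$ of $A_m$. This is because $\|A_m\|_{op}\le2$, $\|E_0\|_{op}\le C$ and $\|(I+E_0)^{1/2}-I\|_F\le\|E_0\|_F$.

The function $\operatorname{tr}[(f_0^{-1}\Delta)^2]$ is bounded, and its derivative is $O(1/\omega)$ by Eq. 3. Comparing its Riemann sum with its integral gives $\|B_m\|_F^2=m\|\Delta\|_0^2+O(L)$. Taking square roots completes the proof. ∎

### 2.3 Counting the Resolvable Parameters

We next show that $n$ observations resolve about $d_n$ parameters. For $\omega=e^u$ and $s=e^{v+i\varphi}$, the term $l=0$ in Eq. 2 is $\omega^{-1}\operatorname{Re}\operatorname{sech}(u-v-i\varphi)$. For $0\le\varphi\le\vartheta$ we use two standard identities:

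$$\int_{\mathbb R}\operatorname{sech}(x-i\varphi)e^{-i\xi x}dx=\frac{\pi e^{\varphi\xi}}{\cosh(\pi\xi/2)}\le2\pi e^{-\alpha|\xi|},\tag{7}$$

$$\operatorname{sech}(\pm w)=2\sum_{j=0}^{J-1}(-1)^je^{-(2j+1)w}+O(n^{-2}e^{-\operatorname{Re}w}),\qquad\operatorname{Re}w\ge1,\quad J=\lceil L\rceil.\tag{8}$$

Fix an integer $b\ge3$ and put $T=L/b$.

**Lemma 3.** *There is a linear space $\mathcal F$ of real functions on $[\pi/n,\pi]$ with*

$$\dim\mathcal F\le(1+5/b)\frac{L^2}{4\pi\alpha}+O(L),$$

*and there are $\tilde g_s\in\mathcal F$, measurable in $s\in S$, such that $|g_s-\tilde g_s|\le C(n\omega)^{-1/2}g_s$.*

*Proof.* Let $\gamma_1=\min(\gamma_0,(1+Q^2)^{-1/2})$. If $\gamma\ge\gamma_1$, then $g_s$ is holomorphic and uniformly bounded in $|\operatorname{Im}\omega|<\gamma_1/2$. If $\gamma<\gamma_1$, then $|s|<1$, and the sum of the terms $l\ne0$ in Eq. 2 is holomorphic and $O(\gamma)$ in $|\omega|<4$. In both cases, Chebyshev truncation at degree $O(L)$ has error at most $Ca/n\le Cg_s/n$.

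It remains to approximate $\operatorname{sech}(u-v-i\varphi)$, with error measured relative to $\omega g_s\asymp e^{-|u-v|}$. We work separately on each band $\log\pi+[-iT,-(i-1)T]$, $1\le i\le b$. On band $i$ we use the $2J$ functions $e^{\pm(2j+1)u}$, together with the trigonometric polynomials of period $T+2$ and frequency at most

$$\xi_i=\frac{(b-i+3)T}{2\alpha}.$$

If $v$ is at distance at least 1 from the band, Eq. 8 gives relative error $Cn^{-2}$.

Otherwise, write the function as its $(T+2)$-periodization minus its nontrivial translates. These translates are centered at distance at least 1 from the band, so Eq. 8 approximates their sum within $Cn^{-2}$. By Eq. 7 and Poisson summation, truncating the Fourier series of the periodization costs $Ce^{-\alpha\xi_i}$. Here $e^{-|u-v|}\ge e^{-T-1}$ and $n\omega\le\pi e^{(b-i+1)T}$. The relative error is therefore at most $C(n\omega)^{-1/2}$.

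Take real parts and divide by $\omega$. The total dimension is $\sum_i(T+2)\xi_i/\pi+O(L)$, which is the stated bound. ∎

The next lemma is the converse. Put $\beta=(b-1)(b-2)/b^2$ and $\varepsilon=n^{-1/(3b)}$.

**Lemma 4.** *For large $n$ there are an admissible $f_0$ and perturbations $\Delta_\theta$, linear in $\theta\in\mathbb R^d$, with $\beta d_n-O(L)\le d\le CL^2$ and the following properties.*

*(a) $\pm\Delta_\theta\le\varepsilon|\theta|f_0$ at all frequencies, and $f_0+\Delta_\theta$ is admissible when $\varepsilon|\theta|\le c$.*

*(b) $\|A_m(\Delta_\theta)\|_F=\big(\sqrt{2m/n}+O(\varepsilon\sqrt L)\big)|\theta|$ for all $\theta$ and $2\le m\le n^2$.*

*(c) On an ellipsoid $\Theta$ with $\log\operatorname{vol}\Theta\ge\beta\Lambda L^3-O(L^2\log L)$, the density $f_0+\Delta_\theta$ is admissible and $\pm\Delta_\theta\le CL^{-1/2}f_0$.*

*Proof.* Place modes on the ray $s=e^{v+i\vartheta}$, $-L\le v\le0$, with measure $c_0(I+\psi(v))\,dv$. Let $f_0$ correspond to $\psi=0$, with $c_0\asymp1$ chosen so that $\operatorname{Cov}(X_2-X_1)=I$. Then $f_0$ is a multiple of the identity, and $f_0\le CI/\omega$ by Eq. 3. We may therefore treat the entries of $\psi$ separately. For scalar $\psi$, Eq. 2 gives the perturbation

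$$\Delta(\omega)=c_0\sum_{l\in\mathbb Z}\frac{(\kappa*\psi)(\log|\omega+2\pi l|)}{|\omega+2\pi l|},\qquad\kappa(x)=\operatorname{Re}\operatorname{sech}(x-i\vartheta).$$

The Fourier transform of $\kappa$ is $\pi\cosh(\vartheta\xi)/\cosh(\pi\xi/2)\ge\frac\pi2e^{-\alpha|\xi|}$.

Let $U_i=[-iT,-(i-1)T]$, and let $U_i^-$ be $U_i$ with a unit length removed at each end. For $1\le r\le b-2$, let $\Psi_r$ consist of the sums $\psi=\sum_{i=1}^{b-r-1}\psi_i$ in which:

- $\psi_i$ is supported on $U_i^-$ and is a combination of its Dirichlet sine functions of frequency at most $(b-i-r)T/(2\alpha)$;
- $\int\psi_i(v)e^{\pm(2j+1)v}dv=0$ for $0\le j<J$.

These spaces decrease with $r$, and

$$\dim\Psi_r\ge\frac{(b-r)(b-r-1)}{b^2}\,\frac{L^2}{4\pi\alpha}-O(L).$$

By Eq. 8 and the moment conditions, $|\kappa*\psi_i|\le Cn^{-2}e^{-x}\sqrt L\|\psi_i\|_2$ at distance $x\ge1$ from $U_i^-$. Consequently, for $u=\log\omega\in U_i$,

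$$\omega\Delta(\omega)=c_0(\kappa*\psi_i)(u)+O(n^{-2}\sqrt L\|\psi\|_2).$$

The squared $L^2$ norm of $\kappa*\psi_i$ outside $U_i$ is $O(n^{-4}L)\|\psi_i\|_2^2$. Plancherel's theorem and Jensen's inequality give

$$\|\kappa*\psi_i\|_2^2\ge c\,e^{-2\alpha\|\psi_i'\|_2/\|\psi_i\|_2}\|\psi_i\|_2^2\ge c\,e^{-(b-i-r)T}\|\psi_i\|_2^2 .$$

On $U_i$ we have $d\omega\ge e^{-iT}du$. Summing over the bands and absorbing the error terms yields

$$n\|\Delta\|_0^2\ge c\,n^{r/b}\|\psi\|_2^2\qquad(\psi\in\Psi_r).\tag{9}$$

Now take symmetric matrices $\psi$ with entries in $\Psi_1$. Choose linear coordinates $\theta$ such that $|\theta|^2=\frac n2\|\Delta_\theta\|_0^2$. Each $\psi_i$ has $O(L^2)$ sine terms on an interval of length $\asymp L$, so

$$\sup_v\|\psi(v)\|_{op}\le C\sqrt L\|\psi\|_2\le\varepsilon|\theta|.$$

This proves (a). Part (b) follows from Lemma 2 at $|\theta|=c/\varepsilon$ and linearity.

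For (c), take $\Theta=\{\theta:\|\psi\|_2\le1/L\}$. By Eq. 9 and the min–max principle, at least $\frac{p(p+1)}2\dim\Psi_r$ of its semi-axes are at least $cn^{r/(2b)}/L$. Hence

$$\log\operatorname{vol}\Theta\ge\frac T2\,\frac{d_n}{b^2}\sum_{r=1}^{b-2}(b-r)(b-r-1)-O(L^2\log L)=\frac{\beta d_nL}6-O(L^2\log L).\qquad∎$$

### 2.4 Machine Learning Approach

A measure with finitely many atoms $(s_i,M_i)$ is realized by the *noise-driven linear recurrent network*

$$x^{(i)}_{t+1}=e^{-s_i}x^{(i)}_t+\sqrt{1-e^{-2\gamma_i}}\,\zeta^{(i)}_t,\qquad X_t=\mu+\sum_iM_i^{1/2}\operatorname{Re}x^{(i)}_t,$$

started in its stationary state. Here $x^{(i)}_t\in\mathbb C^p$, and the real and imaginary parts of the $\zeta^{(i)}_t$ are independent standard normal vectors. Each atom uses $2p$ real hidden units. We train one network in each set of the following cover.

**Lemma 5.** *Fix $0<\eta<1$. For large $n$, the admissible measures form a union of $e^{O(L\log L)}$ convex sets $\mathcal N$. Each is defined by conditions on $O(L)$ linear functionals of $M$, and any two of its members satisfy $f_1\preceq(1+\eta)f_2$.*

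*Proof.* Let $\delta$ be small. The constants in $O(\delta)$ below do not depend on $\delta$.

As a function of $z=e^{-s}$, $g_s(\omega)$ is positive and harmonic in the unit disc. On $S$ we have $|1-z|\le C(1-|z|)$. The modes with $\gamma>n^{-4}$ can therefore be split into $O(L)$ cells of diameter at most $\delta(1-|z|)$ in $z$. Choose a mode $s_j$ in cell $j$, and let $M_j$ be the mass of the cell. Harnack's inequality gives $g_s=(1+O(\delta))g_{s_j}$ throughout the cell, at every frequency.

The modes with $\gamma\le n^{-4}$ form one further cell. For them,

$$g_s(\omega)=\frac{(1+O(n^{-2}))\,\gamma}{2\sin^2(\omega/2)}\qquad(\omega\ge n^{-2}).$$

The covariance of their increments differs from $2\gamma I$ by $O(\gamma^2)$ in each entry. For up to $n^2$ increments it is thus $2\gamma(I+O(n^{-2}))$ in operator norm. Represent this cell by $s_j=n^{-4}$ and $M_j=n^4\int_{\gamma\le n^{-4}}\gamma\,M(ds)$. Then $f$ and $f^\flat=\sum_jg_{s_j}M_j$ dominate each other in the sense of $\preceq$, up to a factor $1+O(\delta)$.

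By Eq. 3, $f^\flat(1)\asymp I$ and $f^\flat(\omega/2)\asymp f^\flat(\omega)$. We can thus choose successively matrices $F_i$, $0\le i\le4\log_2n$, with $F_i\le f^\flat(2^{-i})\le2F_i$. Each comes from a list of bounded length determined by its predecessor.

For cell $j$, let $a_j=\min(\operatorname{Re}s_j,1)$ and take $i$ with $2^{-i}\asymp a_j$. Equation 3 gives

$$M_j\le Ca_jF_i,\qquad a_jg_{s_j}(\omega)F_i\le Cf^\flat(\omega)\quad\text{for all }\omega.$$

The second inequality holds mode by mode, since $a_j^2(a^2+\omega^2)\le(a_j^2+\omega^2)(a^2+a_j^2)$. Confine the bounded matrix $a_j^{-1}F_i^{-1/2}M_jF_i^{-1/2}$ to a ball whose radius is $\delta$ divided by the number of cells. This requires $L^{O(1)}$ choices per cell, and it determines $f^\flat$ within a factor $1+O(\delta)$ at all frequencies.

All these conditions, and the normalization in Eq. 1, are convex. Taking $\delta$ small in terms of $\eta$ finishes the proof. ∎

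In each nonempty $\mathcal N$, fix a reference $f_0$. Let $\mathcal A$ be the closure of $\{A_n(f-f_0):f\in\mathcal N\}$, which is compact and convex. Let $\mathcal B$ be the image under $B_n$ of the symmetric matrix functions with entries in $\mathcal F$. Then $\dim\mathcal B\le(1+5/b)d_n+O(L)$.

For $f\in\mathcal N$, put $\tilde f=\int\tilde g_s\,M(ds)$. Lemma 3 gives $\|B_n(f-\tilde f)\|_F^2\le C\sum_{j<n}1/j\le CL$. By Lemma 2, every point of $\mathcal A$ lies within $C\sqrt L$ of $\mathcal B$.

Richter's theorem [15] states that the integrals of $r$ integrable functions against a positive measure are reproduced by a positive measure with at most $r$ atoms. Apply it to the measure $\operatorname{tr}M$, keeping the matrix density of $M$. Preserve the coordinates of $\tilde f$ and the functionals defining $\mathcal N$. This gives a network in $\mathcal N$ with $O(L^2)$ hidden units and the same $\tilde f$. Its image in $\mathcal A$ is therefore within $C\sqrt L$ of that of $f$. By compactness, a finite list of such networks forms a $C\sqrt L$-net of $\mathcal A$.

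Fix an integer $k\ge1$ and let $H=\lfloor n/k\rfloor$. The protocol has three steps.

1. For each $\mathcal N$, let $Z$ be the whitened cosine coefficients of $X$. Project $ZZ^T-I$ onto $\mathcal B$, and then onto $\mathcal A$, in Frobenius norm. Select the listed network $\hat f$ nearest to the result.
2. Let $q_{\mathcal N}(\cdot|X)$ be the law obtained by starting from $X_n$ and adding $H$ consecutive increments generated by that network.
3. Let $q$ be the uniform mixture of the $q_{\mathcal N}$.

The proof of Theorem 1 turns this block forecaster into a one-step forecaster, which is then iterated.

## 3. Results

**Theorem 1.** *As $n\to\infty$, uniformly over all integers $H\ge1$,*

$$R(n,H)=(1+o(1))\,\Lambda\left[\log^3(n+H)-\log^3n\right].$$

*In particular, $R(n,1)\sim d_n/(2n)$, and $R(n,H)\sim\frac12d_n\log(1+H/n)$ when $H=O(n)$.*

*For every $\delta>0$, one sequential forecaster comes within a factor $1+\delta$ of this value for all large $n$ and all $H$. Its prediction after $t$ points is a finite mixture of Gaussian predictive laws of noise-driven linear recurrent networks with $O(\log^2t)$ hidden units.*

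*Proof of the upper bound.* Let $H=\lfloor n/k\rfloor$, and let $\mathcal N$ contain the true density $f$. The vector $Z$ has covariance $I+A_n(f-f_0)\le(1+\eta)I$. For every symmetric matrix $B$, therefore,

$$\operatorname{Var}(Z^TBZ)\le2(1+\eta)^2\|B\|_F^2 .$$

Sum over an orthonormal basis of $\mathcal B$ and add the squared bias. The first projection estimates $A_n(f-f_0)$ with mean squared error at most $2(1+\eta)^2\dim\mathcal B+CL$. Projection onto the convex set $\mathcal A$ does not increase the error. Selecting $\hat f$ adds at most $C\sqrt L$ to its norm. Lemma 2, applied with $m=n$ and $m=H+1$, now gives

$$\mathbb E\|A_{H+1}(\hat f-f)\|_F^2\le\frac2k(1+\eta)^2\dim\mathcal B+O(L^{3/2}).\tag{10}$$

Let $Z'$ be the whitened cosine coefficients of $X_n,\dots,X_{n+H}$. Their true covariance is $G=I+A_{H+1}(f-f_0)$. The forecaster uses $\hat G=I+A_{H+1}(\hat f-f_0)$, which is a function of $X$. With $\nu=\mathbb E[Z'|X]$,

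$$\mathbb E[-\log q_{\mathcal N}(Y|X)]=h(V)+\mathbb E\,\mathrm{KL}\big(N(0,G)\|N(0,\hat G)\big)+\tfrac12\mathbb E\operatorname{tr}\big[(\hat G^{-1}-G^{-1})(\nu\nu^T-\mathbb E\nu\nu^T)\big].$$

The first term is at most $Hh_f+CL$ by Lemma 1. The third is $O(L)$ by Eq. 4. The eigenvalues of $G$, $\hat G$ and $\hat G^{-1}G$ lie in $[(1+\eta)^{-1},1+\eta]$, so the second term is at most $\frac14(1+\eta)^4\,\mathbb E\|\hat G-G\|_F^2$. Mixing over the sets $\mathcal N$ costs $O(L\log L)$. By Eq. 10, the protocol achieves

$$\sup_P\big\{\mathbb E[-\log q(Y|X)]-Hh_f\big\}\le(1+\eta)^6\Big(1+\frac5b\Big)\frac{d_n}{2k}+O(L^{3/2}).\tag{11}$$

We convert this into a one-step bound by averaging, as in [12,13]. Given $t$ observations, take $n=\lfloor kt/(k+1)\rfloor$, so that $n+H\le t$. Factor $q$ into its $H$ one-step conditional densities, which use $n,\dots,n+H-1$ past points respectively. Apply each to that many of the most recent observations, and average the resulting densities for $X_{t+1}$. By stationarity and convexity of $-\log$, the expected loss in excess of $h_f$ is at most $1/H$ times the bound in Eq. 11. Hence

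$$R^*(t,1)\le(1+o(1))(1+\eta)^6\Big(1+\frac5b\Big)\Big(1+\frac1k\Big)\frac{3\Lambda\log^2t}t .$$

Iterating these rules, with each sampled value fed back as data, defines the sequential forecaster. Sum over $n\le t<n+H$ and use Eqs. 5 and 6. Taking $\eta$ small and $b,k$ large proves the upper bound and the last assertion.

*Proof of the lower bound.* Use the family of Lemma 4, with mean zero. For every prior on $\theta$, the Bayes risk gives

$$R(n,H)\ge\mathrm{MI}(\theta;Y|X)=h(\theta|X)-h(\theta|X,Y).\tag{12}$$

After whitening under $f_0$, the full vector $X$ has covariance $I+\bar A(\theta)$, with $\|\bar A(\theta)\|_{op}\le\varepsilon|\theta|$. The matrix $A_n(\Delta_\theta)$ is a compression of $\bar A(\theta)$ to a subspace of codimension $p$. Thus

$$\|\bar A(\theta)\|_F^2\le\|A_n(\Delta_\theta)\|_F^2+2p\varepsilon^2|\theta|^2=(2+o(1))|\theta|^2.\tag{13}$$

Suppose that $\pm\Delta_\theta\le o(1)f_0$ on the support of the prior, and let $n\le m\le n^2$. Estimate $\theta$ by fitting $A_m(\Delta_\theta)$ to $ZZ^T-I$ by least squares, where $Z$ now comes from $m$ observations. The variance bound used above gives $\mathbb E\|A_m(\Delta_{\hat\theta-\theta})\|_F^2\le(2+o(1))d$. By Lemma 4(b), $\mathbb E|\hat\theta-\theta|^2\le(1+o(1))dn/m$. A Gaussian law maximizes entropy for a given second moment, so

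$$h(\theta|X_1,\dots,X_m)\le\frac d2\Big(\log\frac{2\pi en}m+o(1)\Big).\tag{14}$$

Put $N=n+H$. By passing to subsequences, uniformity in $H$ reduces to three cases.

*Case 1: $H/n$ is bounded below and $\log N\sim L$.* Give the coordinates of $\theta$ independent densities $L^{-1}\cos^2(\pi\theta_i/2L)$ on $[-L,L]$. Then $\varepsilon|\theta|\to0$ on the support, and the prior has total Fisher information $\mathcal J_0=\pi^2d/L^2$. By Eq. 13, the Fisher matrix $\mathcal J(\theta)$ of $X$ satisfies

$$w^T\mathcal J(\theta)w=\tfrac12\operatorname{tr}\big[\big((I+\bar A(\theta))^{-1}\bar A(w)\big)^2\big]\le(1+o(1))|w|^2 .$$

Efroimovich's inequality [16] states that

$$h(\theta|X)\ge\frac d2\log\frac{2\pi e\,d}{\mathcal J_0+\mathbb E\operatorname{tr}\mathcal J(\theta)}.$$

With Eqs. 12 and 14, it yields $R(n,H)\ge\frac d2(\log(N/n)-o(1))$. In this case $\Lambda(\log^3N-L^3)\sim\frac12d_n\log(N/n)$. Letting $b\to\infty$, so that $\beta\to1$, proves the claim.

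*Case 2: $H/n\to0$.* Fix $\delta>0$ and let $r=\lceil\delta n/H\rceil$. Equation 6 and monotonicity give $R^*(n,H)\ge R^*(n,rH)/r$. By Eq. 5 and Case 1,

$$R(n,H)\ge(1-o(1))\,\frac{\log(1+\delta)}\delta\,\frac{d_nH}{2n}-\frac{CHL}n .$$

The last term is of lower order. Let $\delta\to0$.

*Case 3: $\log N\ge(1+\delta)L$ for some fixed $\delta>0$.* Apply Lemma 4 with $N$ in place of $n$, and take the uniform prior on $\Theta$. Part (c) and Eq. 14 give

$$\mathrm{MI}(\theta;X,Y)\ge(\beta-o(1))\Lambda\log^3N.$$

Any fixed number of initial observations carries $O(1)$ information, because all covariances in the family are within a factor 2 of one another. Each later observation $X_{t+1}$ adds at most $R(t,1)$. The upper bound already proved therefore gives $\mathrm{MI}(\theta;X)\le(1+o(1))\Lambda L^3$. Subtract, use $L^3\le(1+\delta)^{-3}\log^3N$, and let $b\to\infty$. ∎

Our second result identifies the horizons over which a forecast can replace the simulation.

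**Theorem 2.** *If $H\log^2n/n\to0$, then $D(n,H)\to0$, and the forecaster of Theorem 1 achieves this. If $H\log^2n/n\to\infty$, then $D(n,H)\to1$. Moreover, $D(n,H)\to0$ only if $H\log^2n/n\to0$.*

*Proof.* The first assertion follows from Theorem 1 and Pinsker's inequality.

For the second, we may assume $H\le n$, because $D$ is nondecreasing in $H$. Use Lemma 4 with $b=3$, so that $d\asymp L^2$. Take $\theta$ uniform on the ball of radius $\sqrt d$, and let $\theta'$ be an independent draw from its posterior given $X$. The pairs $(\theta,X)$ and $(\theta',X)$ have the same law. By Eq. 13,

$$\mathrm{MI}(\theta;\theta')\le\mathrm{MI}(\theta;X)\le\mathbb E\,\mathrm{KL}(P^X_\theta\|P^X_0)\le Cd .$$

For independent prior draws, the event $|\theta-\theta'|\le\delta\sqrt d$ has probability at most $\delta^d$. By data processing, its actual probability is at most $(Cd+\log2)/(d\log(1/\delta))$. Let $\delta\to0$ so slowly that $\delta^2dH/n\to\infty$. Lemma 4(b) then shows that

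$$\lambda=\|A_{H+1}(\Delta_{\theta-\theta'})\|_F\ge\sqrt{H/n}\,|\theta-\theta'|\to\infty\quad\text{in probability.}$$

Put $\Xi=A_{H+1}(\Delta_{\theta-\theta'})/\lambda$. Then $\|\Xi\|_F=1$, and $\|\Xi\|_{op}\le\varepsilon L$ for large $n$. Under $P_\theta(\cdot|X)$, the vector $Z'$ is Gaussian with mean $\nu_\theta$ and covariance $I+A_{H+1}(\Delta_\theta)-\operatorname{Cov}_\theta\nu_\theta$. By Eq. 4, $\operatorname{tr}\operatorname{Cov}_\theta\nu_\theta\le CL$. Also $|\nu_\theta|^2$ and $|\nu_{\theta'}|^2$ are at most $L^2$ with probability tending to one.

On this event, the statistic $Z'^T\Xi Z'$ has bounded variance under both conditional laws, and its two means differ by $\lambda+O(\varepsilon L^3)$. By Chebyshev's inequality, the total variation between the two laws tends to one in probability.

Let $\rho(P,P')=\int\sqrt{dP\,dP'}$, so that $1-\mathrm{TV}\le\rho\le\sqrt{1-\mathrm{TV}^2}$. For any forecaster, Cauchy–Schwarz conditionally on $X$ gives

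$$\mathbb E\,\rho\big(P_\theta(\cdot|X),q(\cdot|X)\big)\le\Big[\mathbb E\,\rho\big(P_\theta(\cdot|X),P_{\theta'}(\cdot|X)\big)\Big]^{1/2}\to0 .$$

Hence $D(n,H)\to1$.

For the last assertion, monotonicity lets us assume that $HL^2/n$ tends to a positive finite limit. Fix $\delta$ small in the argument above. Then, with probability at least $1/3$, the two means differ by at least a positive constant and both variances are bounded. Two such laws are bounded apart in total variation. Indeed, after centering at the midpoint of the means, Cauchy–Schwarz bounds their squared difference $x^2$ by $C(1+x^2)\,\mathrm{TV}$. The triangle inequality now gives $D(n,H)\ge c$. ∎

## 4. Discussion

The theorems separate two causes of the failure reported in [5]. The first can be removed. A finite ensemble of deterministic networks puts its mass on finitely many paths, so its total variation error is 1 already at $H=1$. Training on squared error also targets a conditional mean, which lacks the unpredictable part of the fluctuations [4]. In contrast, for $H=o(n/\log^2n)$ our forecaster reproduces the probability of every event concerning the extended series, up to a uniform $o(1)$ error. This covers histograms, spreads, time correlations and threshold crossings. It also covers linear combinations of the energies, such as the cohesive energy estimated in [5].

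The second cause cannot be removed. At the horizon $H=n/5$ sought in [5], the best total error is asymptotic to $\frac12d_n\log\frac65$. The error per step vanishes like $\log^2n/n$, but no architecture can make the whole path indistinguishable from the true one for all admissible systems. This is a worst-case statement. It does not exclude success for one particular system or statistic. At this horizon our positive guarantee concerns the Kullback–Leibler error only.

A regular model with $d$ parameters has risk about $\frac d2\log(1+H/n)$ [17]. Arbitrarily many damped modes therefore cost as much as $d_n$ parameters. Fast vibrations do not enter the leading constant, and slow oscillations enter only through $\alpha$. Dividing the cumulative error by $n$, as in the general reduction of [13], would give a one-step bound of order $\log^3n/n$. Averaging over only the last block removes the extra logarithm.

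The question in Theorem 2 is related to sample amplification for independent data [18]. Our forecaster, however, must keep the observed trajectory and continue it in time order.

The results have three limitations.

- The upper bounds assume a jointly Gaussian series of the form in Eq. 1. The histograms and correlation functions in [5] motivate this model but do not establish it. The lower bounds hold for every larger class, including non-Gaussian ones.
- The results are asymptotic, and we have not bounded the corrections at practical sample sizes.
- Each network is small, but the ensemble may contain $n^{O(\log\log n)}$ of them. We make no claim of computational efficiency and report no simulations.

## 5. Conclusions

For Gaussian equilibrium energies with arbitrarily many damped modes and unbounded relaxation times, we determined the optimal forecasting error at every horizon, including its leading constant. Ensembles of small noise-driven recurrent networks approach this optimum. They reproduce the full fluctuation statistics of the continuation whenever $H=o(n/\log^2n)$, and no forecaster can do so uniformly over a longer range. Attaining the same constant in polynomial time, and extending the upper bound beyond Gaussian fluctuations, remain open.
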